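# Every compactly supported potential splits every Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonzero real, bounded, compactly supported potential creates infinitely many discrete eigenvalues near each Landau level of the planar Landau Hamiltonian. No sign, size or smoothness condition is needed. The same holds for every nonzero bounded, compactly supported perturbation of the magnetic field. If both fields are perturbed, at most one Landau level fails to split, and this is sharp.

## 1. Introduction

Fix $B>0$. For real, bounded, compactly supported functions $b,V$ on $\mathbb R^2$, let
$$H(b,V)=(-i\nabla-A)^2+V,\qquad \operatorname{curl}A=B+b .$$
The spectrum of $H(0,0)$ consists of the infinitely degenerate Landau levels $\Lambda_q=(2q+1)B$, $q\ge0$, with eigenprojections $\Pi_q$. These levels also form the essential spectrum of $H(b,V)$ [I]. (Boundedness of $b$ suffices here, since radial mollification of $b$ changes the operator by a compactly supported first-order term.)

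We say that $\Lambda_q$ **splits** if it is an accumulation point of the spectrum of $H(b,V)$, that is, if infinitely many discrete eigenvalues converge to it. Must a nonzero perturbation split the Landau levels? This question is raised by Rozenblum and Shirokov [RS] and in Rozenblum's survey [R].

### Previous results

* For $b=0$ and $V$ of one sign, all levels split. The rate of accumulation was found by Raikov–Warzel [RW], Melgaard–Rozenblum [MR] and Filonov–Pushnitski [FP]. Obstacles, which are also perturbations of one sign, were treated by Pushnitski–Rozenblum [PR1] and Persson [P].
* For smooth $b,V$, Rozenblum–Tashchiyan [RT] proved splitting under a positivity condition on an effective potential. Without that condition they obtained only upper bounds.
* For $V$ of variable sign, Pushnitski–Rozenblum [PR2] treated the lowest level when the positive and negative parts of $V$ are in special position, for example supported in domains with disjoint convex hulls.
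* Klopp–Raikov [KR] showed that cancellation really occurs. For each $q$ there is a small compactly supported $V\neq0$ for which $\Lambda_q$ remains an eigenvalue of infinite multiplicity.
* Luecking's theorem [L] implies that the Toeplitz operator $\Pi_qV\Pi_q$ has infinite rank for compactly supported $V\ne0$; see [R] for $q\geq1$.

In [RS, R] the splitting question is linked to the last result. However, $\Pi_qV\Pi_q$ is only the first-order term in $V$. The comparison of $H(0,V)$ with it requires $V$ to have one sign. In general one obtains only a comparison with $\Pi_q(V\pm\varepsilon|V|)\Pi_q$, as in [PR2], and infinite rank then gives no conclusion. Theorem 2(b) below shows that, for potentials of variable sign tending to zero, infinite rank does not in fact imply splitting.

### New results

**Theorem 1.** *Let $b,V\in L^\infty(\mathbb R^2;\mathbb R)$ have compact support, and suppose they are not both zero.*

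*(a) If $b=0$, or if $V=\gamma b$ with a constant $\gamma\neq-1$, then every Landau level splits. In particular this holds for all purely electric and all purely magnetic perturbations.*

*(b) In every case, at most one Landau level fails to split.*

*(c) The level $\Lambda_0$ fails to split if and only if $V=-b$.*

The "if" in (c) is the known stability of the zero modes of the Pauli operator. That operator has components $H(b,\pm b)\pm B$, so by Theorem 1 every $b\ne0$ splits all its nonzero levels. Theorem 1 also shows that the spectrum, as a set, distinguishes the Landau Hamiltonian from all its perturbations $H(b,V)$.

Neither the exceptional level nor the hypothesis of compact support can simply be dropped.

**Theorem 2.** *(a) For each $q$ there is a nonzero pair $b,V\in C_c^\infty$ for which $\Lambda_q$ does not split.*

*(b) There is a smooth radial $V$, tending to zero at infinity, such that $\Lambda_1$ does not split for $H(0,V)$ although $\Pi_1V\Pi_1$ has infinite rank.*

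Corollary 11 identifies all small smooth exceptional pairs. We make no claim about the rate of accumulation or the side from which it occurs.

### Method

Our reduction to Toeplitz-type operators resembles that of [P]. There the full resolvent difference is compressed to one Landau level, rewritten by Green's formula as a form living near the perturbation, and studied modulo finite-dimensional subspaces. In [P] this form is positive and elliptic. Ours has no sign, so we carry out the reduction with a whole family of Green operators $G_k$, $k\in\mathbb C$. This gives Toeplitz-type operators $T_k$ that contain all orders of the perturbation.

If $\Lambda_q$ does not split, then $T_k$ has finite rank (§4). Counting the zeros of its minors shows that the eigenvalue equation has solutions of the form $e^{kz}\times(\text{polynomial in }k)$ (§5). In cases (a) and (b), such solutions force $b$ and $V$ to be real analytic off a discrete set, and hence zero (§6).

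Exponentially growing Green functions are due to Faddeev [F], and their differentiation in $\bar k$ to the $\bar\partial$-method of inverse scattering [BC]. The first-order formulation is in the spirit of [BU]. The use of Laplace transformations for magnetic operators follows Novikov–Veselov [NV]. Section 5 is inspired by the Baker functions of [SW].

## 2. A reference operator

By scaling we take $B=2$. We identify $\mathbb R^2$ with $\mathbb C$ and write $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. Inner products are linear in the first argument.

### 2.1. Weighted form

Let $\phi$ be real with $\Delta\phi\in L^\infty$, so that $\phi\in W^{2,p}_{\rm loc}$ for all $p<\infty$. In $L^2(e^{-\phi})$ the adjoint of the maximal operator $\bar\partial$ is the maximal operator $D_\phi=-\partial+(\partial\phi)$. For real $W\in L^\infty$ put
$$L(\phi,W)=D_\phi\bar\partial-W .$$
In the gauge $A=\frac12(-\partial_2\phi,\partial_1\phi)$, multiplication by $e^{\phi/2}$ gives a unitary equivalence
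$$H(b,V)-\Lambda_q\cong4L(\phi,W),\qquad \partial\bar\partial\phi=1+\tfrac b2,\qquad W=q-\tfrac{b+V}4. \tag{2.1}$$
Magnetic Schrödinger operators with such coefficients are essentially self-adjoint on $C_c^\infty$ [LS]. Hence the domain of $L(\phi,W)$ consists of all $u\in H^2_{\rm loc}$ with $u,D_\phi\bar\partial u\in L^2(e^{-\phi})$. For the same reason, $\bar\partial D_\phi=D_\phi\bar\partial+(\partial\bar\partial\phi)$ as self-adjoint operators.

A self-adjoint operator has closed range exactly when $0$ is not an accumulation point of its spectrum. So *$\Lambda_q$ fails to split if and only if $L(\phi,W)$ has closed range.* If $\inf\partial\bar\partial\phi>0$, then $L(\phi,0)$ has closed range, because $D_\phi\bar\partial$ and $\bar\partial D_\phi$ have the same nonzero spectrum.

**Lemma 3 (Laplace transformation).** *Suppose that $W'=W+\partial\bar\partial\phi$ is smooth, $\inf W'>0$, and $\Delta\log W'$ is bounded. Put $\phi'=\phi+\log W'$. Then $L(\phi,W)$ has closed range if and only if $L(\phi',W')$ does. Moreover, $D_\phi$ maps $\ker L(\phi,W)$ bijectively onto $\ker L(\phi',W')$.*

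*Proof.* The weights $e^{-\phi}$, $W'e^{-\phi}$ and $e^{-\phi'}$ define equivalent norms. Regard $R=D_\phi$ as an operator from $L^2(W'e^{-\phi})$ to $L^2(e^{-\phi})$. Then $R^*=W'^{-1}\bar\partial$. Since $D_\phi W'^{-1}=W'^{-1}D_{\phi'}$, we have
$$R^*R-1=W'^{-1}L(\phi,W),\qquad RR^*-1=W'^{-1}L(\phi',W').$$
Both claims follow from the polar decomposition of $R$. ∎

### 2.2. An unsplit operator that agrees with $H(b,V)$ near infinity

Fix $b,V,q$. Put $\varphi=\pi^{-1}\log|\cdot|*b$ and $\phi=|z|^2+\varphi$. Let $W$ be as in (2.1), and write $L=L(\phi,W)$.

Let $\eta\in C_c^\infty$ be real and radial with integral $1$, and put $\eta_r(z)=r^{-2}\eta(z/r)$. By the mean value property, $\varphi*\eta_r=\varphi$ outside a compact set. Define
$$\phi_0=|z|^2+\varphi*\eta_r-\log q!,\qquad W_0=0,$$
$$W_{j+1}=W_j+\partial\bar\partial\phi_j,\qquad \phi_{j+1}=\phi_j+\log W_{j+1}\qquad(0\le j<q). \tag{2.2}$$
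As $r\to\infty$, the function $b*\eta_r$ tends to zero uniformly with all its derivatives. By induction, for large $r$ the recursion is well defined, and $W_j-j$ and $\partial\bar\partial\phi_j-1$ belong to $C_c^\infty$ and tend to zero in the same sense. Fix $r$ so large that $\partial\bar\partial\phi_0\ge\frac12$ and $W_1,\dots,W_q\ge\frac12$.

Put $L^\circ=L(\phi_q,W_q)$. Outside a compact set we have $\phi_q=\phi$ and $W_q=W$. So $L$ and $L^\circ$ act in the same space $\mathcal K=L^2(e^{-\phi})$, up to equivalence of norms, and have the same domain. (When $b=0$, the operator $L^\circ$ corresponds to the unperturbed Landau Hamiltonian.)

Put $\rho_j=e^{\phi_j}$, and define differential operators
$$P_{-1}=0,\qquad P_0=1,\qquad P_{j+1}=-D_{\phi_j}P_j=\rho_j\,\partial\,\rho_j^{-1}P_j .$$
Let $\mathcal F=\ker L(\phi_0,0)$ be the space of entire functions in $\mathcal K$. It contains the polynomials. By Lemma 3,
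$$L^\circ\text{ has closed range, and }P_q:\mathcal F\to\ker L^\circ\text{ is bijective.} \tag{2.3}$$

We need two identities:
$$\bar\partial P_j=P_j\bar\partial-W_jP_{j-1},\qquad P_j(\bar\partial^l\rho_0)=\delta_{jl}\,\rho_j\qquad(0\le l\le j\le q). \tag{2.4}$$
The first follows by induction on $j$, using (2.2) and $D_{\phi_j}W_j=W_jD_{\phi_{j-1}}$. The second holds for $l=0$ because $P_1\rho_0=0$. It follows for all $l$ by induction from $\rho_j=W_j\rho_{j-1}$ and
$$P_j(\bar\partial^l\rho_0)=\bar\partial P_j(\bar\partial^{l-1}\rho_0)+W_jP_{j-1}(\bar\partial^{l-1}\rho_0).$$

### 2.3. First-order form

Put $\rho=e^\phi$, $\sigma=W/\rho$ and $\sigma_q=W_q/\rho_q$. Thus $\sigma_q=1/\rho_{q-1}$ if $q\ge1$, and $\sigma_0=0$. Define the formally self-adjoint operators
$$\mathcal D=\begin{pmatrix}\sigma&\partial\\-\bar\partial&\rho\end{pmatrix},\qquad
\mathcal D^\circ=\begin{pmatrix}\sigma_q&\partial\\-\bar\partial&\rho_q\end{pmatrix},\qquad
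M=\mathcal D-\mathcal D^\circ=\operatorname{diag}(M_1,M_2).$$
Here $M_1\in L^\infty$ and $M_2\in C^1$ are real and compactly supported. The equation $\mathcal D(u,v)=0$ means that $v=\rho^{-1}\bar\partial u$ and $Lu=0$. The same relation holds between $\mathcal D^\circ$, $\rho_q$ and $L^\circ$.

Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and put
$$\mathbf P=\begin{pmatrix}P_q\\-\sigma_qP_{q-1}\end{pmatrix}=\sum_{i=0}^q\mathbf p_i\,\partial^i .$$
The $\mathbf p_i$ are smooth column vectors, and $\mathbf p_q=e_1$. The definition of $P_q$ and (2.4) give
$$\mathcal D^\circ\mathbf P=-e_2P_q\bar\partial,\qquad \mathbf P(\bar\partial^i\rho_0)=-\delta_{i,q-1}\,e_2\quad(0\le i<q). \tag{2.5}$$
In particular, $\mathcal D^\circ\mathbf Pg=0$ for holomorphic $g$.

Choose open discs $\Omega'\Subset\Omega$ centred at $0$, with $\Omega'$ containing the supports of $b$, $V$ and $M$. Let $\mathcal H=L^2(\Omega;\mathbb C^2)$, with elements extended by zero. Let $X$ be the Hilbert space of holomorphic functions in the Sobolev space $H^q(\Omega)$. Polynomials are dense in $X$.

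The map $\mathbf P:X\to\mathcal H$ is bounded; we write $\mathbf P^*$ for its Hilbert space adjoint. It is also injective: by (2.4), if $g$ is holomorphic and $P_jg=0$ with $j\geq1$, then $P_{j-1}g=0$.

## 3. A family of Green operators

For $k\in\mathbb C$ and compactly supported $f\in L^2$, put
$$\mathcal C_kf(z)=\frac1\pi\int\frac{e^{k(z-w)}}{z-w}f(w)\,d^2w,\qquad \bar{\mathcal C}_kf=\overline{\mathcal C_k\bar f}.$$
These convolution operators map into $H^1_{\rm loc}$ and satisfy $\bar\partial\mathcal C_kf=f=\partial\bar{\mathcal C}_kf$. The first is holomorphic in $k$, and the second is antiholomorphic.

Fix a real $a\in C_c^\infty(\mathbb C)$ equal to $\rho_0$ near $\overline\Omega$. Define bounded operators on $\mathcal H$, depending smoothly on $k$, by
$$G_k=\begin{pmatrix}0&-\mathcal C_k\\ \bar{\mathcal C}_k&0\end{pmatrix}+\sum_{i,l=0}^q\mathbf p_i\,\mathcal C_k\,(\partial^i\bar\partial^la)\,\bar{\mathcal C}_k\,\mathbf p_l^* . \tag{3.1}$$
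Here $(\partial^i\bar\partial^la)$ acts by multiplication on all of $\mathbb C$.

For $F=(F_1,F_2)\in\mathcal H$, define functions on $\mathbb C$ by
$$s_l=\bar{\mathcal C}_k(\mathbf p_l^*F),\qquad f_i=\sum_{l=0}^q(\partial^i\bar\partial^la)\,s_l-\delta_{iq}F_2\qquad(0\le i,l\le q).$$
The $f_i$ have compact support. Since $\rho_0$ is real, (2.5) gives, for $i<q$,
$$\partial f_i=\sum_l(\partial^{i+1}\bar\partial^la)s_l+\big(\mathbf P(\bar\partial^i\rho_0)\big)^*F=f_{i+1}.$$
Hence $f_i=\partial^if_0$, and
$$G_kF=\sum_i\mathbf p_i\,\mathcal C_kf_i+s_qe_2=\mathbf P\mathcal C_kf_0+s_qe_2. \tag{3.2}$$
Define $\ell_k(F)=\frac1\pi\int e^{-kw}f_0\,d^2w$. Integration by parts gives
$$\frac1\pi\int e^{-kw}f_i\,d^2w=k^i\,\ell_k(F). \tag{3.3}$$

**Lemma 4.** *For all $k\in\mathbb C$ and $F\in\mathcal H$:*

*(i) $\mathcal D^\circ G_kF=F$ in $\Omega$;*

*(ii) $G_k^*=G_{-k}$;*

*(iii) $\partial_kG_kF=\ell_k(F)\,\mathbf Pe^{kz}$;*

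*(iv) if $\mathbf P^*F=0$, then $G_kF$ and $\ell_k(F)$ are entire in $k$.*

*Proof.* (i) By (2.4), in $\Omega$ we have
$$P_qf_0=\sum_lP_q(\bar\partial^l\rho_0)\,s_l-F_2=\rho_qs_q-F_2.$$
So (2.5) gives $\mathcal D^\circ\mathbf P\mathcal C_kf_0=(0,F_2-\rho_qs_q)$. Also $\mathcal D^\circ(s_qe_2)=(F_1,\rho_qs_q)$. Add these and use (3.2).

(ii) This follows from (3.1), since $\mathcal C_k^*=-\bar{\mathcal C}_{-k}$ and $a$ is real.

(iii) The $s_l$ and $f_i$ are antiholomorphic in $k$, and $\partial_k\mathcal C_k$ has kernel $\pi^{-1}e^{k(z-w)}$. Now use (3.2) and (3.3).

(iv) By (ii) and (iii), for every $F'\in\mathcal H$,
$$\partial_{\bar k}\langle G_kF,F'\rangle=-\overline{\ell_{-k}(F')}\,\langle F,\mathbf Pe^{-kz}\rangle=0.$$
So $G_kF$ is entire. By (iii), so is $\ell_k(F)$. ∎

The next lemma connects $G_k$ with square-integrable solutions on the whole plane.

**Lemma 5.** *Fix $k$. Suppose that $\mathbf P^*F=0$ and $\operatorname{supp}F\subset\overline{\Omega'}$. Then $G_kF$ extends, linearly in $F$, to a solution $(\hat u,\hat v)$ of $\mathcal D^\circ(\hat u,\hat v)=F$ on $\mathbb C$, with $\|\hat u\|_{\mathcal K}\le C(k)\|F\|$.*

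*Proof.* Outside $\overline{\Omega'}$ the $s_l$ are antiholomorphic. For $z\notin\overline{\Omega'}$, the function $w\mapsto e^{k(z-w)}/(z-w)$ is a uniform limit of polynomials near $\overline{\Omega'}$. Therefore
$$\sum_l(-\bar\partial)^ls_l(z)=\frac1\pi\Big\langle F,\ \mathbf P_w\frac{e^{k(z-w)}}{z-w}\Big\rangle_{L^2(\Omega')}=0. \tag{3.4}$$
Outside $\overline{\Omega'}$ put
$$\Theta=\sum_{l=1}^q\sum_{i=0}^{l-1}(\bar\partial^ia)\,(-\bar\partial)^{l-1-i}s_l .$$
The sum for $\bar\partial\Theta$ telescopes:
$$\bar\partial\Theta=\sum_{l=0}^q\big[(\bar\partial^la)s_l-a(-\bar\partial)^ls_l\big]=f_0 .$$
Thus $g=\mathcal C_kf_0-\Theta$ is holomorphic outside $\overline{\Omega'}$.

In $\Omega\setminus\overline{\Omega'}$ we have $\mathbf P\Theta=-s_qe_2$. For $q\geq1$ this follows from (2.5), since $\mathbf P$ commutes with multiplication by antiholomorphic functions. For $q=0$ both sides vanish, by (3.4). So (3.2) gives $G_kF=\mathbf Pg$ in this annulus. We extend $G_kF$ by $\mathbf Pg$, which solves $\mathcal D^\circ\mathbf Pg=0$.

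Outside $\Omega$, each derivative of $g$ is bounded by $C\|F\|\,|e^{kz}|$. On bounded sets this follows from Cauchy's estimates, and far away it follows from $g=\mathcal C_kf_0$. The coefficients of $P_q$ grow polynomially and the weight of $\mathcal K$ has Gaussian decay. This gives the bound on $\hat u$. ∎

For scalar or vector functions put $\|F\|_k=\|e^{-kz}F\|_{L^2(\Omega)}$.

**Lemma 6.** *There are $k_0\geq1$ and $C$ such that, for $|k|>k_0$, the operator $1+G_kM$ is invertible on $\mathcal H$ and $\|(1+G_kM)^{-1}F\|_k\le C\|F\|_k$. Put*
$$S_k=(1+G_kM)^{-1}\mathbf P:X\to\mathcal H,\qquad \lambda(k)=\ell_k(MS_ke^{kz}).$$
*Then $|\lambda(k)|\le C/|k|$.*

*Proof.* After conjugation by $e^{kz}$, the kernels of $\mathcal C_k$ and $\bar{\mathcal C}_k$ have modulus $1/(\pi|z-w|)$. So these operators are bounded uniformly in $k$ in the weighted norms on bounded sets.

We claim that, for fixed $c\in C^1_c(\mathbb C)$ and all $f\in L^2(\Omega)$,
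$$\|\mathcal C_k\,c\,\bar{\mathcal C}_kf\|_k+\Big|\int e^{-kz}c\,\bar{\mathcal C}_kf\Big|\le\frac C{|k|}\|f\|_k. \tag{3.5}$$
Put $y=e^{-kz}c\,\bar{\mathcal C}_kf$ and $y_1=e^{-kz}\big((\partial c)\bar{\mathcal C}_kf+cf\big)$. Both are supported in $\operatorname{supp}c$ and have $L^2$ norm at most $C\|f\|_k$. Moreover $ky=y_1-\partial y$. Hence
$$k\int y=\int y_1,\qquad k\,\mathcal C_0y=\mathcal C_0y_1-\partial\mathcal C_0y.$$
The Beurling transform $\partial\mathcal C_0$ is bounded on $L^2(\mathbb C)$, so (3.5) follows.

Let $G_k^0$ be the first term of (3.1). By (3.5), $G_k-G_k^0=O(|k|^{-1})$ in the operator norm defined by $\|\cdot\|_k$. The equation $(1+G_k^0M)\Psi=F$ is equivalent to
$$(1+\mathcal C_kM_2\bar{\mathcal C}_kM_1)\Psi_1=F_1+\mathcal C_kM_2F_2,\qquad \Psi_2=F_2-\bar{\mathcal C}_kM_1\Psi_1 .$$
By (3.5) with $c=M_2$, this system has a uniformly bounded solution operator for large $|k|$. The first assertion follows by a Neumann series.

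Now let $\Psi=S_ke^{kz}$. In the norm $\|\cdot\|_k$ we have $\mathbf Pe^{kz}=k^qe^{kz}e_1+O(|k|^{q-1})$. Therefore
$$\Psi=O(|k|^q),\qquad \Psi_2=-\bar{\mathcal C}_kM_1\Psi_1+O(|k|^{q-1}).$$
By (3.3) with $i=q$,
$$\pi k^q\lambda(k)=\sum_l\int e^{-kz}(\partial^q\bar\partial^la)\,\bar{\mathcal C}_k(\mathbf p_l^*M\Psi)-\int e^{-kz}M_2\Psi_2 .$$
By (3.5), every term on the right is $O(|k|^{q-1})$. ∎

## 4. An unsplit level gives a Toeplitz-type operator of finite rank

For $|k|>k_0$ define
$$T_k=\mathbf P^*M(1+G_kM)^{-1}\mathbf P=\mathbf P^*MS_k:X\to X .$$
By Lemma 4(ii) and (iii),
$$T_k^*=T_{-k},\qquad(\partial_kT_k)g=-\ell_k(MS_kg)\,T_ke^{kz}. \tag{4.1}$$

**Proposition 7.** *If $\Lambda_q$ does not split, then $T_k$ has finite rank for every $|k|>k_0$.*

*Proof.* Let $u\in\ker L$ and $U=(u,\rho^{-1}\bar\partial u)$. Then $\mathcal D^\circ U=-MU$ on $\mathbb C$.

Let $g$ be a polynomial. Let $\chi_R(z)=\chi(z/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Since $\mathcal D^\circ\mathbf Pg=0$, Green's formula gives, for large $R$,
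$$|\langle MU,\mathbf Pg\rangle|=|\langle U,[\mathcal D^\circ,\chi_R]\mathbf Pg\rangle_{L^2(\mathbb C)}|\le\frac CR\int\big(|u|\,|\bar\partial P_qg|+|\bar\partial u|\,|P_qg|\big)e^{-\phi}.$$
The integral is finite. Letting $R\to\infty$ gives $\mathbf P^*MU=0$.

Let $(\hat u,\hat v)$ be the extension of $G_kMU$ given by Lemma 5. Then $U+(\hat u,\hat v)$ is annihilated by $\mathcal D^\circ$ on $\mathbb C$, so $u+\hat u\in\ker L^\circ$. By (2.3), $u+\hat u=P_qg_u$ for a unique $g_u\in\mathcal F$. The first component of a solution determines the second, so $(1+G_kM)U=\mathbf Pg_u$ in $\Omega$. Hence
$$T_kg_u=\mathbf P^*MU=0. \tag{4.2}$$

We show that the functions $g_u$ form a subspace of finite codimension in $\mathcal F$. The common domain of $L$ and $L^\circ$ is mapped continuously into $H^2(\Omega)$ by restriction. By Rellich's theorem and Lemma 5, the map $u\mapsto\hat u$ is compact from $\ker L$ to $\mathcal K$.

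Next, $L-L^\circ$ is a first-order operator with bounded, compactly supported coefficients. So the resolvents of $L$ and $L^\circ$ differ by a compact operator. Both operators have closed range. Integrating the resolvents around a small circle centred at $0$ therefore gives projections $\Pi$ and $\Pi^\circ$ onto the two kernels, with $\Pi-\Pi^\circ$ compact.

It follows that the operator
$$y\mapsto\Pi y+\widehat{\Pi y}=y+(\Pi-\Pi^\circ)y+\widehat{\Pi y}$$
on $\ker L^\circ$ is the identity plus a compact operator. Its range has finite codimension, which proves the claim about the $g_u$.

By (4.2), $T_k\mathcal F$ is finite-dimensional. Since $\mathcal F$ is dense in $X$, the operator $T_k$ has finite rank. ∎

## 5. Finite rank forces polynomial dependence on $k$

Throughout this section we assume that $\Lambda_q$ does not split.

### 5.1. The kernels form a holomorphic family

Consider the Hilbert space
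$$N=\{(U,g)\in\mathcal H\oplus X:\ \mathbf P^*MU=0,\ \ (1+G_0M)U=\mathbf Pg\}.$$
For $k\in\mathbb C$ define $J_k:N\to X$ by
$$J_k(U,g)=g+\int_0^k\ell_\kappa(MU)\,e^{\kappa z}\,d\kappa .$$
By Lemma 4(iv) the integrand is entire in $\kappa$, so $J_k$ is an entire family. The difference $J_k-J_0$ is compact, being an integral of rank-one operators. By Lemma 4(iii) and (iv),
$$(1+G_kM)U=\mathbf PJ_k(U,g)\qquad\text{for all }(U,g)\in N,\ k\in\mathbb C. \tag{5.1}$$

**Lemma 8.** *There is $n\ge0$ such that every $J_k$ is Fredholm of index $-n$. For $|k|>k_0$, the operator $J_k$ is injective, $\operatorname{ran}J_k=\ker T_k$, and $\operatorname{rank}T_k=n$.*

*Proof.* Let $|k|>k_0$. By (5.1), $U=S_kJ_k(U,g)$ for $(U,g)\in N$. If $J_k(U,g)=0$, it follows that $U=0$, and then $g=0$. Also $T_kJ_k(U,g)=\mathbf P^*MU=0$.

Conversely, suppose $T_kg'=0$. Put $U=S_kg'$, so that $\mathbf P^*MU=0$, and put $g=g'-\int_0^k\ell_\kappa(MU)e^{\kappa z}d\kappa$. By Lemma 4, $(U,g)\in N$ and $J_k(U,g)=g'$.

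So $J_k$ is Fredholm for $|k|>k_0$, by Proposition 7. All the $J_k$ differ by compact operators, so they are all Fredholm with the same index. ∎

For an $n$-tuple $\mathbf h=(h_1,\dots,h_n)$ of polynomials in $z$, define
$$E_k^{\mathbf h}:N\oplus\mathbb C^n\to X,\qquad(\xi,c)\mapsto J_k\xi+\sum_ic_ih_ie^{kz}.$$
This is an entire family of Fredholm operators of index zero. Let $Z(\mathbf h)$ be the set of $k$ at which it is not invertible.

For $|k|>k_0$, we have $k\notin Z(\mathbf h)$ exactly when the $h_ie^{kz}$ form a basis of $X/\ker T_k$. Since polynomials are dense in $X$, each such $k$ lies outside $Z(\mathbf h)$ for some $\mathbf h$.

Call $\mathbf h$ *admissible* if $Z(\mathbf h)\ne\mathbb C$. By the analytic Fredholm theorem, $Z(\mathbf h)$ is then closed and discrete, and $(E_k^{\mathbf h})^{-1}$ is meromorphic on $\mathbb C$.

### 5.2. Counting zeros

**Lemma 9.** *If $\mathbf h$ is admissible, then $Z(\mathbf h)$ is finite.*

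*Proof.* For $n=0$ this follows from Lemma 8. Let $n\ge1$ and $Z=Z(\mathbf h)$. For $|k|>k_0$ define smooth functions
$$m_{ij}(k)=\langle T_k(h_ie^{kz}),\,h_je^{-kz}\rangle_X,\qquad m(k)=\det\big(m_{ij}(k)\big).$$
By (4.1), the form $\langle T_k\cdot,\cdot\rangle_X$ is a nondegenerate pairing of $X/\ker T_k$ with $X/\ker T_{-k}$. So $m(k)=0$ exactly when $k\in Z\cup(-Z)$.

We have $|m_{ij}|\le C\|S_k(h_ie^{kz})\|_k\,\|\mathbf P(h_je^{-kz})\|_{-k}$. Together with Lemma 6 and (4.1), this gives
$$|m(k)|\le C|k|^{2qn},\qquad m(-k)=\overline{m(k)}. \tag{5.2}$$

*Step 1: the logarithmic derivative.* Using $(E_k^{\mathbf h})^{-1}$, write
$$zh_ie^{kz}=J_k\xi_i+\sum_l\alpha_{il}h_le^{kz},\qquad e^{kz}=J_k\xi+\sum_l\beta_lh_le^{kz}.$$
Here $\xi_i$, $\xi=(U,g)$, $\alpha_{il}$ and $\beta_l$ are meromorphic in $k\in\mathbb C$, with poles in $Z$.

The factor $h_je^{-kz}$ stands in the antilinear slot of $m_{ij}$, so $\partial_k$ does not act on it. By (4.1) and $T_kJ_k=0$,
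$$\partial_km_{ij}=\sum_l\Big(\alpha_{il}-\ell_k\big(MS_k(h_ie^{kz})\big)\beta_l\Big)m_{lj}.$$
Thus $\partial_km/m$ is the trace of the matrix in parentheses. Since $S_k\big(\sum_i\beta_ih_ie^{kz}\big)=S_ke^{kz}-U$, we obtain
$$\frac{\partial_km}m=\omega(k)-\lambda(k),\qquad \omega(k):=\sum_i\alpha_{ii}(k)+\ell_k\big(MU(k)\big).$$
Because $\mathbf P^*MU(k)=0$, Lemma 4(iv) shows that $\omega$ is meromorphic, with poles in $Z$. By (5.2), $|m(k)|^2=m(k)m(-k)$. So, away from the zeros of $m$,
$$\partial_k\log|m|^2=\big[\omega(k)-\omega(-k)\big]-\big[\lambda(k)-\lambda(-k)\big]. \tag{5.3}$$

*Step 2: the residues are positive.* Let $k_*$ be a zero of $m$. Choose tuples $\mathbf h^\pm$ with $\pm k_*\notin Z(\mathbf h^\pm)$. For $k$ near $k_*$,
$$h_ie^{\pm kz}\equiv\sum_jR^\pm_{ij}(k)\,h_j^\pm e^{\pm kz}\pmod{\ker T_{\pm k}},$$
with holomorphic matrices $R^\pm$. Hence
$$m=\det R^+\cdot\overline{\det R^-}\cdot\det\langle T_k(h_i^+e^{kz}),h_j^-e^{-kz}\rangle_X .$$
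The last factor is smooth and nonzero at $k_*$. So $\log|m|^2-\nu(k_*)\log|k-k_*|^2$ is smooth near $k_*$ for some integer $\nu(k_*)\ge1$. By (5.3), the function $\omega(k)-\omega(-k)$ has residue $\nu(k_*)$ at $k_*$.

*Step 3: Jensen's argument.* For $t>k_0$, let $I(t)$ be the mean of $\log|m|^2$ over the circle $|k|=t$. By Step 2, $I$ is continuous. If the circle contains no zero of $m$, then
$$tI'(t)=2\operatorname{Re}\frac1{2\pi i}\oint_{|k|=t}\partial_k\log|m|^2\,dk .$$
Insert (5.3), and use the residue theorem and the bound $|\lambda(k)|\le C/|k|$. As $t\to\infty$ this gives
$$tI'(t)=2\sum_{k_0+1<|k_*|<t}\nu(k_*)+O(1).$$
If $Z$ were infinite, the sum would tend to infinity, and so would $I(t)/\log t$. This contradicts (5.2). ∎

### 5.3. Polynomial solutions

**Proposition 10.** *If $\Lambda_q$ does not split, then there are $d\ge0$ and $(u_j,v_j)\in\mathcal H$ for $0\le j\le d$, with $(u_0,v_0)\ne0$, such that*
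$$U_k=e^{kz}\sum_{j=0}^dk^{d-j}(u_j,v_j)$$
*satisfies $\mathcal DU_k=0$ in $\Omega$ for all $k\in\mathbb C$.*

*Proof.* Take an admissible $\mathbf h$ and a polynomial $h_0$ outside the span of $h_1,\dots,h_n$. Write
$$h_0e^{kz}=J_k\xi(k)+\sum_{i=1}^nc_i(k)h_ie^{kz}.$$
By Lemma 9, $\xi$ and the $c_i$ are meromorphic on $\mathbb C$ with finitely many poles.

We claim that each $c_i$ is rational. Suppose that $c_i$ is nonconstant, and let $\zeta\in\mathbb C$. Form $\mathbf h'$ from $\mathbf h$ by replacing $h_i$ with $h_0-\zeta h_i$. For $k\notin Z(\mathbf h)$, the operator $E_k^{\mathbf h'}$ is invertible exactly when $c_i(k)\ne\zeta$. So $\mathbf h'$ is admissible, and by Lemma 9 the function $c_i$ takes the value $\zeta$ only finitely often. This holds for every $\zeta$, so $c_i$ is rational by Picard's great theorem.

Choose a polynomial $Q(k)\not\equiv0$ that clears the poles of $\xi$ and of all the $c_i$. Then $Q(k)\xi(k)=(U_k,g_k)$ is entire, and
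$$h(k,z)=Q(k)\Big(h_0(z)-\sum_ic_i(k)h_i(z)\Big)$$
is a nonzero polynomial in $(k,z)$. By (5.1),
$$(1+G_kM)U_k=\mathbf P\big(h(k,z)e^{kz}\big).$$
Since $\mathbf P$ is injective, $U_k\not\equiv0$. Applying $\mathcal D^\circ$ gives $\mathcal DU_k=0$ in $\Omega$. By Lemma 6, the entire $\mathcal H$-valued function $k\mapsto e^{-kz}U_k$ grows at most polynomially. By Liouville's theorem it is a polynomial. ∎

## 6. Proof of Theorem 1

We use the following classical fact, which follows from Schauder theory and [M].

> **Analytic regularity.** If an $\mathbb R^s$-valued function $y\in C^{1,\alpha}_{\rm loc}$, with $\alpha>0$, solves $\Delta y=\mathcal N(x,y,\nabla y)$ in distributions, and $\mathcal N$ is real analytic, then $y$ is real analytic.

Suppose that $\Lambda_q$ does not split. Take $u_j,v_j$ from Proposition 10, and put $u_j=v_j=0$ for $j>d$. Comparing powers of $k$ in $\mathcal DU_k=0$ gives
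$$v_0=0,\qquad\bar\partial u_j=\rho v_j,\qquad v_{j+1}+\partial v_j+\sigma u_j=0\qquad(j\ge0). \tag{6.1}$$
In particular, $u_0$ is holomorphic and not identically zero. So $\Omega_*=\Omega\setminus\{u_0=0\}$ is open, connected, and of full measure in $\Omega$.

By elliptic regularity, $u_j,v_j\in H^1_{\rm loc}$. Sobolev embedding and (6.1) then give $u_j,v_j\in W^{1,p}_{\rm loc}$ for all $p<\infty$. Since $\rho\in C^1$, we even have $u_j\in W^{2,p}_{\rm loc}$. Thus the $u_j$, like $\phi$, belong to $C^{1,\alpha}_{\rm loc}$.

Eliminating $v_j$ from (6.1) gives
$$\partial\bar\partial u_j=(\partial\phi)\bar\partial u_j-Wu_j-\bar\partial u_{j+1}. \tag{6.2}$$
In $\Omega_*$, the cases $j=0$ and $j=1$ read
$$W=-\frac{\bar\partial u_1}{u_0}, \tag{6.3}$$
$$\partial W-W\partial\phi=\frac{\bar\partial u_2+W(u_1-\partial u_0)}{u_0}. \tag{6.4}$$

**Proof of (a).** Under either hypothesis, $b=\theta(b+V)$ for a real constant $\theta$. By (2.1),
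$$\partial\bar\partial\phi=1+2\theta(q-W).$$
Suppose that $\Lambda_q$ does not split. Substitute $W=-\operatorname{Re}(\bar\partial u_1/u_0)$ into this equation and into (6.2) for $1\le j\le d$. The result is a system $\Delta y=\mathcal N(x,y,\nabla y)$ on $\Omega_*$, with $\mathcal N$ real analytic, whose unknowns are $\phi$ and the real and imaginary parts of $u_1,\dots,u_d$.

So $u_1$, and hence $W$, is real analytic on $\Omega_*$. Since $W=q$ in $\Omega\setminus\Omega'$, we get $W=q$ almost everywhere. Thus $b+V=0$, and therefore $b=V=0$. This is a contradiction.

**Proof of (b).** Suppose that two distinct levels $\Lambda_q$ and $\Lambda_{\tilde q}$ do not split. Use the same large discs for both, and mark the objects belonging to $\tilde q$ with a tilde. The weight $\phi$ is the same for both levels, and $\tilde W=W+\tilde q-q$. Remove the zeros of $\tilde u_0$ from $\Omega_*$ as well.

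Subtracting the two versions of (6.4) gives
$$(\tilde q-q)\,\partial\phi=\frac{\bar\partial u_2+W(u_1-\partial u_0)}{u_0}-\frac{\bar\partial\tilde u_2+\tilde W(\tilde u_1-\partial\tilde u_0)}{\tilde u_0}.$$
Together with (6.3), this expresses $W$, $\tilde W$ and $\partial\phi$ as polynomials in the $u_j,\tilde u_j$ $(j\geq1)$ and their first derivatives, with coefficients holomorphic on $\Omega_*$.

Substitute these expressions into both versions of (6.2). Analytic regularity shows that all $u_j$ and $\tilde u_j$ are real analytic on $\Omega_*$. Hence so are $W$ and $\partial\phi$, and by (2.1) so are $b$ and $V$. They vanish in $\Omega\setminus\Omega'$, so $b=V=0$. This is a contradiction.

**Proof of (c).** Let $q=0$, and suppose that $\Lambda_0$ does not split. In $\Omega\setminus\overline{\Omega'}$ we have $\sigma=0$, so (6.1) gives $v_j=0$ there for all $j$.

By (6.1), $v_1=-\sigma u_0$. Hence, in $\Omega_*$,
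$$\partial v_j=\frac{u_j}{u_0}v_1-v_{j+1}\qquad(1\le j\le d).$$
This is a linear system $\partial\mathbf v=K\mathbf v$ for $\mathbf v=(v_1,\dots,v_d)$, with $K$ continuous.

Such a system has the unique continuation property. Indeed, on a small disc a Neumann series gives a matrix solution $\Phi\in W^{1,p}$ of $\Phi=I+\bar{\mathcal C}_0(K\Phi)$ that is uniformly close to $I$. Then $\Phi^{-1}\mathbf v$ is antiholomorphic on that disc.

Therefore $v_1=0$ in $\Omega_*$; if $d=0$, this holds by convention. So $\sigma=0$, which means $V=-b$.

Conversely, let $V=-b$. Then $L=D_\phi\bar\partial$ and $L^\circ=D_{\phi_0}\bar\partial$. Each has closed range exactly when $\bar\partial$ has closed range in $\mathcal K$. By (2.3), $L$ has closed range, so $\Lambda_0$ does not split. ∎

## 7. The exceptional cases

**Proof of Theorem 2(a).** Apply §2.2 to any $b\in C_c^\infty$ with $\int b\ne0$. Put
$$b^\circ=2(\partial\bar\partial\phi_q-1),\qquad V^\circ=4(q-W_q)-b^\circ .$$
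These functions belong to $C_c^\infty$. Since $\phi_q-\phi$ has compact support, $\int b^\circ=\int b\ne0$. By (2.1), $H(b^\circ,V^\circ)-\Lambda_q\cong4L^\circ$, which has closed range by (2.3). ∎

For small smooth perturbations, Laplace transformations account for all exceptions.

**Corollary 11.** *Let $B=2$ and $b,V\in C_c^\infty$. Start from $(\phi^{(q)},W^{(q)})=(\phi,W)$ as in (2.1), and define*
$$\phi^{(j-1)}=\phi^{(j)}-\log W^{(j)},\qquad W^{(j-1)}=W^{(j)}-\partial\bar\partial\phi^{(j-1)}.$$
*Assume that $W^{(q)},\dots,W^{(1)}$ are positive; this holds if $b,V$ are small in $C^{2q}$. Then $\Lambda_q$ fails to split if and only if $W^{(0)}\equiv0$.*

*Proof.* The functions $W^{(j)}-j$ and $\partial\bar\partial\phi^{(j)}-1$ belong to $C_c^\infty$. Apply Lemma 3 $q$ times, and then apply Theorem 1(c) to $L(\phi^{(0)},W^{(0)})$. ∎

For $q=1$ the condition reads $\Delta\log\big(1-\frac{b+V}4\big)=3b+V$. Danilov [D] used periodic solutions of this equation with $b=0$ to make $\Lambda_1$ an eigenvalue. We use a radial solution.

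**Proof of Theorem 2(b).** Let $w$ be a regular radial solution of $\Delta w=4(1-e^w)$ with $w(0)\ne0$. The energy
$$\mathcal E=\tfrac12w'^2+4(e^w-1-w)$$
satisfies $\mathcal E'=-w'^2/r$. So $w$ exists globally, $w$ and $w'$ are bounded, and $\int_0^\infty w'^2\,dr/r<\infty$.

Suppose that $\mathcal E$ had a positive limit. For large $r$, the function $w$ would be $C^1$-close on $[r,r+1]$ to a solution of $w''=4(1-e^w)$ with energy in a fixed compact subset of $(0,\infty)$. By compactness, $\int_r^{r+1}w'^2\ge c>0$ for all large $r$, contradicting the convergence of the integral above. Thus $w\to0$, and $V=4(1-e^w)$ tends to zero.

The weight $\psi=|z|^2-w$ satisfies $\partial\bar\partial\psi=e^w\ge c>0$. So $L(\psi,0)$ has closed range. By Lemma 3, so does $L(|z|^2,e^w)\cong\frac14\big(H(0,V)-\Lambda_1\big)$. Hence $\Lambda_1$ does not split.

In the weighted picture, the radial operator $\Pi_1V\Pi_1$ is diagonal in the orthogonal basis $(\partial-\bar z)z^j$, $j\geq0$. Integration by parts gives
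$$\int V\,|(\partial-\bar z)z^j|^2e^{-|z|^2}=\int Y\,|z|^{2j}e^{-|z|^2},\qquad Y=V+\tfrac14\Delta V=\Delta(w-e^w).$$
The function $Y$ is bounded and radial.

Suppose that the rank were finite. Then for some $j_0$ all moments of the exponentially decaying function $t^{j_0}Y(\sqrt t)e^{-t}$ on $(0,\infty)$ would vanish, so $Y=0$. The function $e^w-w$ would then be harmonic with limit $1$ at infinity, hence identically $1$. This forces $w\equiv0$, a contradiction. ∎
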